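\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\Si}{\Sigma}
\newcommand{\Om}{\Omega}
\newcommand{\RR}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
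\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\fM}{\mathfrak M}
\newcommand{\Gs}{G^{(s)}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tn}[1]{|\!|\!| #1 |\!|\!|}
\newcommand{\wt}[1]{\langle #1 \rangle}

\title[Conformal fluids: a direct proof]{A direct proof of existence and causality
for relativistic viscous conformal fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Disconzi's theorem that Einstein's equations, coupled to the
conformal viscous fluid of Bemfica, Disconzi, and Noronha, have causal solutions for
Gevrey initial data. In the rest frame of the fluid the equations become a transport
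equation and a symmetric hyperbolic system, which we solve by Picard iteration. The proof
uses neither a characteristic determinant nor Leray--Ohya theory, and it extends the range
of Gevrey indices from $1<s<\frac{17}{16}$ to $1\le s\le 2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note concerns the viscous fluid whose stress-energy tensor is
\begin{align}
\begin{split}
T_{\al\be}={}&\big(\ep+\chi(3u^\mu\nabla_\mu\phi+\Theta)\big)
\big(u_\al u_\be+\tfrac13\pi_{\al\be}\big)+\la(u_\al Q_\be+u_\be Q_\al)\\
&-\eta\,\pi_\al^\mu\pi_\be^\nu
\big(\nabla_\mu u_\nu+\nabla_\nu u_\mu-\tfrac23 g_{\mu\nu}\Theta\big).
\end{split}
\label{tensor}
\end{align}
The fields are a Lorentzian metric $g$, an energy density $\ep>0$, and a future-directed
velocity $u$ with
\begin{gather}
u^\al u_\al=-1.
\label{unit}
\end{gather}
We have abbreviated
\[
\phi=\tfrac14\log\ep,\quad \pi_{\al\be}=g_{\al\be}+u_\al u_\be,\quad
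\Theta=\nabla_\mu u^\mu,\quad Q_\al=u^\mu\nabla_\mu u_\al+\pi_\al^\mu\nabla_\mu\phi .
\]
The shear viscosity $\eta$ is a given function of $\ep$, and $\chi=a_1\eta$, $\la=a_2\eta$
with constants $a_1,a_2$. This traceless tensor is due to Bemfica, Disconzi, and Noronha
\cite{BDN18}. It is formula (1.1) of \cite{D} with the terms regrouped.

\begin{convention}
The signature is $-+++$, and $8\pi G=c=1$. Greek indices and the frame indices $a,b$ take
the values $0,\dots,3$, while $i,j,k$ take the values $1,2,3$. Repeated indices are summed,
and $t=x^0$.
\end{convention}

The fluid is coupled to gravity by
\begin{gather}
R_{\al\be}-\tfrac12Rg_{\al\be}+\Lambda g_{\al\be}=T_{\al\be},
\label{EE}
\end{gather}
with $\Lambda$ constant. These equations imply
\begin{gather}
\nabla^\al T_{\al\be}=0.
\label{divT}
\end{gather}
Our purpose is to give a simple proof of the following result.

\medskip
\noindent\textbf{Main Result} (Theorems \ref{main} and \ref{flat}).
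\emph{Let $a_1=4$ and $a_2\ge4$. For initial data of Gevrey index $s\le2$, the
initial-value problem for \eqref{tensor}--\eqref{EE} has a causal solution. So does the
initial-value problem for \eqref{divT} in Minkowski space.}
\medskip

Disconzi \cite{D} proved this for $1<s<\frac{17}{16}$, and for $s<\frac76$ in Minkowski
space, completing an argument outlined in \cite{BDN18}. His proof factors the characteristic
determinant, with computer assistance, into seventeen hyperbolic polynomials and locates
their roots. It then uses a theorem of Choquet-Bruhat \cite{CB} to pass to a diagonal system
of order thirty, applies the existence and causality theorems of Leray and Ohya \cite{LO},
and returns to the original system by analytic approximation. The later paper \cite{BDN19}
has a more transparent factorization, valid for more general fluids, but rests on the same
theory. The Sobolev results of \cite{BDRS,BDN22} are obtained by diagonalizing the symbol of
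a first-order system and using pseudodifferential operators. They require strict
inequalities on the coefficients, which for \eqref{tensor} include $a_1>4$; at $a_1=4$ two
characteristic speeds merge. For recent developments on prescribed backgrounds see
\cite{Patel}.

Our proof starts from the observation that, when $a_1=4$, derivatives of the shear and of
the expansion can be eliminated from the equations. What remains is a symmetric hyperbolic
system for $d\phi$, $Q$, and the vorticity, whose matrices are constant in the rest frame of
the fluid. Its causality is an instance of $2xy\le x^2+y^2$. The shear and the expansion
survive only in the source, so the whole system behaves like
\begin{gather}
\partial_tU=V,\qquad\partial_tV=\partial_xU .
\label{model}
\end{gather}
One derivative is lost for every two integrations in time, and ordinary Picard iteration
absorbs this loss when $s\le2$. The iteration is carried out in full in Appendix \ref{app}.
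No theorem on weakly hyperbolic or nonlinear equations is quoted. The analytic facts that we
take from textbooks are the Sobolev inequalities, the stability of Gevrey classes under
composition, existence for smooth linear symmetric hyperbolic systems, and uniqueness for
linear wave equations.

Several ideas are borrowed. Treating $Q$ as an unknown, and closing the system with
commutation identities, comes from \cite{BDRS}. A symmetric form of the linearized sound
modes appears in \cite{Serantes}. The description of causality by an energy current follows
Geroch \cite{Geroch}, and the wave gauge relative to a background metric follows
\cite[Chapter 7]{HE}. Our norms are majorant series, as in \cite{LO}, with a shrinking radius
and with the supremum in time taken inside the sum, in the manner of \cite{Chemin}. The
mechanism \eqref{model} behind the index $2$ is familiar from the Prandtl equations
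\cite{DGV,LMY}.

\begin{definition}
As in \cite{D}, equations \eqref{tensor}--\eqref{EE} are called the viscous
Einstein-conformal fluid (VECF) system.
\end{definition}

\section{Statement of the results}

Let $s\ge1$. A smooth function $f$ of $x$, or of $(t,x)$, belongs to $\Gs$ on a given set if
there is a constant $C$ such that, on that set,
\begin{gather}
|\partial_x^\al f|\le C^{1+|\al|}\,|\al|!^{\,s}\quad\text{for all spatial multi-indices }\al.
\label{gevrey}
\end{gather}
On a manifold we require this locally, in an atlas with $\Gs$ transition maps. By Sobolev
embedding, \eqref{gevrey} is locally equivalent to the $L^2$-based definition of \cite{D}.

\begin{definition}
An initial data set $\cI=(\Si,g_0,\kappa,\ep_0,\ep_1,v_0,v_1)$ is a Riemannian three-manifold
$(\Si,g_0)$ equipped with a symmetric two-tensor $\kappa$, functions $\ep_0,\ep_1$, and
vector fields $v_0,v_1$, subject to the Einstein constraints. A globally hyperbolic
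development of $\cI$ is a solution of the VECF system that contains $\Si$ as a Cauchy surface
and satisfies there
\begin{gather}
g_{ij}=(g_0)_{ij},\quad\partial_tg_{ij}=-2\kappa_{ij},\quad\ep=\ep_0,\quad
\partial_t\ep=\ep_1,\quad u^i=v_0^i,\quad\partial_tu^i=v_1^i .
\label{data}
\end{gather}
Here the coordinates are such that $t=0$, $g_{00}=-1$, and $g_{0i}=\partial_tg_{0i}=0$ on
$\Si$.\footnote{A different normalization of $\kappa$, or a different choice of
$\partial_tg_{0i}$ as in \cite{D}, only relabels $\kappa$ and $v_1$, without affecting their
regularity.}
\end{definition}

The constraints say that \eqref{EE}, contracted with the unit normal $n$ of $\Si$, holds on
$\Si$. By the Gauss--Codazzi equations this is a condition on $\cI$ alone.

\begin{theorem}\label{main}
Let $\eta:(0,\infty)\to(0,\infty)$ be analytic, and let $a_1=4$, $a_2\ge4$, and $1\le s\le2$.
Let $\cI$ be an initial data set of class $\Gs$, with $\Si$ compact and without boundary, and
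with $\ep_0>0$. Then:

1) $\cI$ has a globally hyperbolic development $M=(-\cT,\cT)\times\Si$.

2) This development is causal: at a point $p\in M$ to the future of $\Si$, the value of
$(g,\ep,u)$ is determined by the restriction of $\cI$ to $\Si\cap J^-(p)$. That is, if a
second such data set $\cI'$ equals $\cI$ on $\Si\cap J^-(p)$, and the development constructed
for $\cI'$ contains $p$, then the two solutions agree at $p$.
\end{theorem}

As usual, $J^-$ and $I^-$ denote the causal and the chronological past. In the gauge that we
use, the solution is also unique in its Gevrey class; see Lemma \ref{unique}.

\begin{theorem}\label{flat}
Let $\eta,a_1,a_2,s$ be as in Theorem \ref{main}, and let $g$ be the Minkowski metric. Let
$\ep_0,\ep_1,v_0,v_1\in\Gs(\RR^3)$ with $\inf\ep_0>0$. Then for some $\cT>0$ equations
\eqref{unit} and \eqref{divT} have a solution $(\ep,u)$ on $[0,\cT]\times\RR^3$ with these
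data. The solution and each of its time derivatives belong to $\Gs$. It is unique among
solutions whose derivatives of order at most two are locally in $\Gs$, and its value at $p$
is determined by the data on $\{t=0\}\cap J^-(p)$.
\end{theorem}

\section{Proof of Theorem \ref{main}}

\subsection{The equations of motion}

We work on $\RR\times\Si$, with coordinates $x^i$ taken from the atlas of $\Si$. The unknown
\[
U=(g_{\al\be},\phi,u^1,u^2,u^3)
\]
takes values in the convex open set $\cO\subset\RR^{14}$ on which $g_{00}<0$ and $(g_{ij})$
is positive definite. Thus $g$ is Lorentzian, the level sets of $t$ are spacelike, and
$\partial_t$ is timelike; we declare it future-directed. Equation \eqref{unit} is a quadratic
equation for $u^0$ whose roots have opposite signs. We define $u^0$ to be the positive root,
which is analytic in $U$. Then \eqref{unit} holds identically.

Let $\bar\Ga$ denote the Christoffel symbols of $-dt^2+g_0$, and define the tensors
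\[
W^\al=g^{\mu\nu}(\Ga^\al_{\mu\nu}-\bar\Ga^\al_{\mu\nu}),\qquad
\cE_{\al\be}=R_{\al\be}-T_{\al\be}-\Lambda g_{\al\be}.
\]
Since $T$ is traceless, \eqref{EE} is equivalent to $\cE=0$. We shall solve the
\emph{reduced system}
\begin{align}
\begin{split}
\cG_{\al\be}&:=2\cE_{\al\be}-\nabla_\al W_\be-\nabla_\be W_\al=0,\\
\cD_\be&:=\nabla^\al T_{\al\be}+\eta(4u_\be u^\mu+2\pi_\be^\mu)u^\nu\cE_{\mu\nu}=0,
\end{split}
\label{reduced}
\end{align}
and show afterwards that $W=0$. The multiple of $\cE$ in $\cD$ will cancel the curvature
terms produced by commuting derivatives.

\begin{notation}
Let $P(x)=(\bar\Ga,\partial\bar\Ga)$. We write $f\simeq f'$ if $f-f'$ is given by an analytic
function of $(P,U,\partial U)$, the same for all $U$.
\end{notation}

Applying the Gram--Schmidt process to $u,\partial_1,\partial_2,\partial_3$ gives an
orthonormal frame $e_0=u,e_1,e_2,e_3$, whose components $e_a^\mu$ are analytic in $U$. For a
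function $f$ and a triple of functions $Y=(Y_i)$, put
\[
(\grad f)_i=e_if,\qquad\dive Y=e_iY_i,\qquad(\curl Y)_i=\varepsilon_{ijk}e_jY_k .
\]
Let $K_{ai}=g(\nabla_{e_a}u,e_i)$, so that $\Theta=K_{ii}$. Define
\[
h_a=(e_ag_{\al\be})_{\al\le\be},\qquad q_a=e_a\phi,\qquad Q_i=K_{0i}+q_i,\qquad
\omega_i=\varepsilon_{ijk}K_{jk}.
\]
We write $q=(q_1,q_2,q_3)$ and collect these quantities in $V[U]=(h,q_0,q,Q,\omega)$. They
do not include the symmetric part of $K_{ij}$. They do determine the derivative of $U$ along
the flow:
\begin{gather}
(e_0g_{\al\be})=h_0,\qquad e_0\phi=q_0,\qquad
e_0u^k=(Q_j-q_j)e_j^k-\Ga^k_{\mu\nu}u^\mu u^\nu .
\label{transport}
\end{gather}
Expressing $\Ga$ in terms of $U$ and $h$, we abbreviate \eqref{transport} as
$e_0U=B_1(U,V[U])$.

\begin{lemma}\label{identities}
Let $m=16/(4+a_2)$. Every smooth $U$ with values in $\cO$ satisfies
\begin{subequations}\label{rows}
\begin{align}
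e_0h_0-e_ih_i&\simeq\cG,\label{r1}\\
e_0h_i-e_ih_0&\simeq0,\label{r2}\\
3m\,e_0q_0-m\dive q+4\dive Q&\simeq-\tfrac m4\,\eta^{-1}\cD(e_0),\label{r3}\\
m\,e_0q-m\grad q_0&\simeq0,\label{r4}\\
a_2\,e_0Q+4\grad q_0+\curl\omega&\simeq\eta^{-1}\big(\cD(e_j)\big)_j,\label{r5}\\
e_0\omega-\curl Q&\simeq0.\label{r6}
\end{align}
\end{subequations}
\end{lemma}

\begin{proof}
The components of $T$, $K$, and $[e_a,e_b]$, the connection coefficients of the frame, and
$e_a\eta$ are all $\simeq0$. In particular \eqref{r2} and \eqref{r4} hold, and
$\curl q\simeq0$. The coordinate formula for the Ricci tensor gives
$\cG_{\al\be}\simeq-g^{\mu\nu}\partial_\mu\partial_\nu g_{\al\be}$, which is \eqref{r1}.

The Ricci identity for $u$ reads
\[
e_aK_{bk}-e_bK_{ak}\simeq g(R(e_a,e_b)u,e_k).
\]
For $(a,b)=(0,j)$ the right side is symmetric in $j,k$. Contraction with
$\varepsilon_{ijk}$ therefore gives $e_0\omega\simeq\curl(Q-q)\simeq\curl Q$, which is
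\eqref{r6}. Setting $a=k$ and summing gives instead
\begin{gather}
e_kK_{bk}-e_b\Theta\simeq\Ric(e_b,u)\simeq\cE(e_b,u).
\label{ricci}
\end{gather}

Because $\chi=4\eta$, the frame components of \eqref{tensor} are
\begin{gather*}
T(e_0,e_0)=\ep+4\eta(3q_0+\Theta),\qquad T(e_0,e_j)=-a_2\eta Q_j,\\
T(e_k,e_j)=(\tfrac13\ep+4\eta q_0)\delta_{kj}+\eta(2\Theta\delta_{kj}-K_{kj}-K_{jk}).
\end{gather*}
The divergence of $T$ satisfies
$(\nabla\cdot T)(e_b)\simeq-e_0T(e_0,e_b)+e_kT(e_k,e_b)$. Using \eqref{ricci} and
$K_{jk}-K_{kj}=\varepsilon_{jki}\omega_i$, we obtain
\begin{align*}
-\eta^{-1}(\nabla\cdot T)(e_0)&\simeq12e_0q_0+4e_0\Theta+a_2\dive Q\\
&\simeq12e_0q_0-4\dive q+(4+a_2)\dive Q-4\cE(u,u),\\
\eta^{-1}(\nabla\cdot T)(e_j)&\simeq a_2e_0Q_j+4e_jq_0+e_k(K_{jk}-K_{kj})
+2(e_j\Theta-e_kK_{jk})\\
&\simeq a_2e_0Q_j+4e_jq_0+(\curl\omega)_j-2\cE(e_j,u).
\end{align*}
By the definition of $\cD$, the first relation multiplied by $m/4$ is \eqref{r3}, and the
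second is \eqref{r5}.
\end{proof}

The left side of \eqref{rows} has the form $\fM^ae_aV[U]$, with constant matrices $\fM^a$.
Let $B_2(P,U,\partial U)$ be the left side of \eqref{rows} minus the right side. We now treat
$V$ as an independent unknown and consider
\begin{gather}
e_0U=B_1(U,V),\qquad\fM^ae_aV=B_2(P,U,\partial U).
\label{first}
\end{gather}
By construction, $U$ solves \eqref{reduced} if and only if $(U,V[U])$ solves \eqref{first}.

\subsection{Initial data}

On $\{t=0\}$ we prescribe \eqref{data} together with
\begin{gather}
g_{00}=-1,\qquad g_{0i}=0,\qquad\partial_tg_{00}=2\tr_{g_0}\kappa,\qquad\partial_tg_{0i}=0 .
\label{gaugedata}
\end{gather}
Then, on $\Si$,
\[
W^0=\tfrac12(\partial_tg_{00}+g^{ij}\partial_tg_{ij})=0,\qquad
W^i=-g^{ij}\partial_tg_{0j}=0.
\]
These prescriptions determine $U$ and $\partial_tU$ at $t=0$, and hence $V[U]$, as $\Gs$
functions. We take these values of $(U,V[U])$ as data for \eqref{first}. Note that
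\eqref{reduced}, \eqref{data}, and \eqref{gaugedata} do not depend on the chart of $\Si$.

\subsection{Solving the system in a chart}

\begin{lemma}\label{current}
The matrices $\fM^a$ are symmetric. For every $V\ne0$, the vector
$J=\langle\fM^aV,V\rangle e_a$ is causal and future-directed.
\end{lemma}

\begin{proof}
Symmetry can be read off from \eqref{rows}; the two curl terms pair as in Maxwell's
equations. Let $J^a=\langle\fM^aV,V\rangle$, and let $\xi\in\RR^3$ be a unit vector. Then
\begin{align*}
J^0&=|h|^2+3mq_0^2+m|q|^2+a_2|Q|^2+|\omega|^2>0,\\
J^i\xi_i&=-2\langle h_0,\xi_ih_i\rangle-2mq_0\,\xi\cdot q+8q_0\,\xi\cdot Q
+2\omega\cdot(Q\times\xi)\\
&\le|h|^2+m\big(q_0^2+|q|^2\big)+\Big(\frac{16}{a_2}q_0^2+a_2(\xi\cdot Q)^2\Big)
+\big(|\omega|^2+|Q\times\xi|^2\big).
\end{align*}
The last line is at most $J^0$ provided that $a_2\ge1$ and $16/a_2\le2m$. The latter
inequality is exactly $a_2\ge4$.
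\end{proof}

Since the level sets of $t$ are spacelike, $dt(J)>0$. In other words, the matrix
$\fM^ae_a^0$ is positive definite. We can therefore solve the first equation of
\eqref{first} for $\partial_tU$, insert the result in $B_2$, and solve the second equation
for $\partial_tV$. This puts \eqref{first} in the form \eqref{system} of the appendix. Both
operators are causal in the sense of Definition \ref{causalop}: the first because $u$ is
timelike, with $S_1=I$, and the second by Lemma \ref{current}, with $S_2=\fM^ae_a^0$.

We call $U$ a \emph{$\Gs$ solution} of \eqref{reduced} if it solves these equations, stays in
a compact subset of $\cO$, and has $U,\partial_tU\in\Gs$.

\begin{proposition}\label{local}
Every point of $\Si$ is the center of a coordinate ball $B$ such that, for some $\cT>0$, the
reduced system has a $\Gs$ solution on $[0,\cT]\times B$ with the data \eqref{data},
\eqref{gaugedata}.
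\end{proposition}

\begin{proof}
Theorem \ref{cauchy}(a) gives a $\Gs$ solution $(U,V)$ of \eqref{first} on a truncated cone,
in which every flow line of $u$ runs back to $\{t=0\}$. The first equation shows that
$\partial_tU$ is in $\Gs$ and has the prescribed initial value. Hence
\[
(\tilde h,\tilde q_0,\tilde q,\tilde Q,\tilde\omega):=V-V[U]
\]
vanishes at $t=0$. It suffices to show that it vanishes on the whole cone.

Subtract from \eqref{first} the identities \eqref{transport}, \eqref{r2}, \eqref{r4}, and
\eqref{r6}, which hold for every $U$. The terms $B_2(P,U,\partial U)$ cancel. The first two
parts of \eqref{transport} give $\tilde h_0=0$ and $\tilde q_0=0$. Then \eqref{r2} and
\eqref{r4} give $e_0\tilde h_i=0$ and $e_0\tilde q=0$, so $\tilde h=0$ and $\tilde q=0$. The
last part of \eqref{transport} now says that $\tilde Q_je_j$ is a multiple of $\partial_t$.
This vector is orthogonal to $u$, while $\partial_t$ is timelike, so $\tilde Q=0$. Finally,
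\eqref{r6} gives $e_0\tilde\omega=0$, so $\tilde\omega=0$.
\end{proof}

\subsection{Causality}

Domains of determinacy are introduced in Definition \ref{determinacy}. The main example is
$I^-(p)\cap\{t\ge0\}$.

\begin{lemma}\label{unique}
Let $U$ and $U'$ be $\Gs$ solutions of the reduced problems for data sets $\cI$ and $\cI'$,
defined on a set $\Om$ that lies over one chart of $\Si$. Suppose that $\Om$ is a domain of
determinacy for the metric of $U$, and that $\cI=\cI'$ on $\Om_0=\Om\cap\{t=0\}$. Then $U=U'$
on $\Om$.
\end{lemma}

\begin{proof}
Since $\partial_t$ is timelike, $\Om$ lies over the open set $\Om_0$, on which $g_0=g_0'$.
Thus $P=P'$ on $\Om$. The pairs $(U,V[U])$ and $(U',V[U'])$ therefore solve the same system
\eqref{first} with the same data, and Theorem \ref{cauchy}(b) applies.
\end{proof}

\subsection{Existence and causality in $\RR\times\Si$}

Choose finitely many balls $B_k$ as in Proposition \ref{local}, such that the concentric
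balls $B_k'$ of half the radius cover $\Si$. The local metrics have bounded coordinate speed
of light. So if $\cT$ is small and $p\in(0,\cT]\times(B_j'\cap B_k')$, the set
$I^-(p)\cap\{t\ge0\}$ of the $j$th solution lies over a compact subset of $B_j\cap B_k$. By
Lemma \ref{unique} the $j$th and $k$th solutions agree on this set, and by continuity they
agree at $p$. They therefore define a single solution of \eqref{reduced} on
$[0,\cT]\times\Si$.

The hypotheses of Theorem \ref{cauchy} are invariant under $t\mapsto-t$, so the same
construction works for $t\le0$. The two halves join smoothly, because \eqref{first}
determines all time derivatives at $t=0$. Let $M=(-\cT,\cT)\times\Si$. Causal curves in $M$
can be parametrized by $t$, and then have bounded speed with respect to $g_0$. As $\Si$ is
compact, an inextendible one meets $\{t=0\}$ exactly once. Thus $M$ is globally hyperbolic,
with Cauchy surface $\Si$.

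Next we show that $W=0$. We have
\begin{gather}
\cE_{\al\be}-\tfrac12(\tr\cE)g_{\al\be}
=R_{\al\be}-\tfrac12Rg_{\al\be}+\Lambda g_{\al\be}-T_{\al\be}.
\label{einstein}
\end{gather}
Taking the divergence, and using the Bianchi identity and \eqref{reduced}, we find
\[
\nabla^\al\nabla_\al W_\be+R_{\be\al}W^\al
=\eta(4u_\be u^\mu+2\pi^\mu_\be)u^\nu(\nabla_\mu W_\nu+\nabla_\nu W_\mu).
\]
This is a linear homogeneous wave equation for $W$ with smooth coefficients. On $\Si$ we have
$W=0$, hence $\nabla_\al W_\be=-n_\al\nabla_nW_\be$. The left side of \eqref{einstein},
contracted with $n^\al$, is then $\frac12\nabla_nW_\be$. The right side, contracted with
$n^\al$, vanishes by the constraints. So $W$ has zero Cauchy data, and therefore vanishes on
the globally hyperbolic manifold $M$ \cite[Section 10.1]{Wald}. Now \eqref{reduced} gives
$\cE=0$, which proves part 1).

For part 2), decrease $\cT$ so that each set $I^-(p)\cap\{t\ge0\}$ lies over one of the balls
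$B_k'$. By Lemma \ref{unique}, the solutions for $\cI$ and $\cI'$ agree on this set, and hence
at $p$. \qed

\begin{remark}
Each assumption on the constants was used once. For general $a_1$, the left side of
\eqref{r5} would contain the term $\frac13(a_1-4)\grad\Theta$. The inequality $a_2\ge4$
entered in Lemma \ref{current}. The endpoint $a_2=4$, where sound travels at the speed of
light, needs no separate treatment.
\end{remark}

\section{Proof of Theorem \ref{flat}}

Delete $g$ from $U$, delete $h$ from $V$, and omit \eqref{r1} and \eqref{r2}. Now
$\cE\simeq0$, so \eqref{r3}--\eqref{r6} hold with $\nabla\cdot T$ in place of $\cD$. The
proofs of Proposition \ref{local} and Lemma \ref{unique} then apply to \eqref{divT} without
change.

The bounds on the data are uniform on $\RR^3$, so Theorem \ref{cauchy}(a), with $\rho=1$,
gives the same time $\cT$ and the same Gevrey bounds on the cones over all centers $x_0$. The
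intersection of two such cones is a domain of determinacy, so the local solutions agree on
overlaps. This proves existence, and \eqref{first} shows inductively that every time
derivative is in $\Gs$. The same induction shows that any solution whose derivatives of order
at most two satisfy \eqref{gevrey} locally is smooth in $t$. Uniqueness and causality now
follow from Lemma \ref{unique}, applied to $I^-(p)\cap\{t\ge0\}$. \qed

\begin{remark}
On $\RR^3$, condition \eqref{gevrey} defines the uniformly local class denoted by $\Gs_{loc}$
in \cite{D}. This is the appropriate class here, since $\inf\ep_0>0$ excludes
$\ep_0\in L^2(\RR^3)$.
\end{remark}

\appendix

\section{Tools for weakly hyperbolic systems}\label{app}

Throughout the appendix $1\le s\le2$ and $0<\cT\le1$. The letters $\al,\be,\ga$ denote
multi-indices, $\partial^\al$ is a spatial derivative, and $\wt\al=1+|\al|$. The set $\Om$ is
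bounded and relatively open in $[0,\cT]\times\RR^3$, and $\Om_t$ is its slice at time $t$.
All metrics have $g_{00}<0$ and $(g_{ij})$ positive definite.

\subsection{Gevrey spaces}

The class $\Gs$ is stable under products, spatial derivatives, and $\Gs$ changes of the
spatial coordinates. It is also stable under $f\mapsto\Phi(f)$, if $\Phi$ is analytic near
the closure of the range of $f$. The resulting constant in \eqref{gevrey} depends only on the
corresponding constants of the functions involved; see \cite[Chapter 1]{Rodino}.

Let $\|v\|_t$ be the norm of $v(t,\cdot)$ in $H^2(\Om_t)$. Let $\|f\|_t^*$ be the operator
norm of multiplication by $f(t,\cdot)$ on that space. Given $r>0$, put $r(t)=re^{-t/\cT}$,
and for $w\ge0$ define
\[
N_w(v)=\sum_\al\frac{\wt\al^w}{|\al|!^{\,s}}\,
\sup_{0\le t\le\cT}r(t)^{|\al|}\|\partial^\al v\|_t .
\]
Define $N_w^*$ in the same way from $\|\cdot\|_t^*$. Both $\|f\|_t$ and $\|f\|^*_t$ are
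controlled by the suprema of $|\partial^\al f|$ with $|\al|\le2$. So a $\Gs$ function has
finite norms $N_w$ and $N_w^*$ when $r$ is small, with bounds independent of $\cT$.

If the slices are balls with radii in $[\rho,2\rho]$, then $H^2(\Om_t)$ is an algebra
embedded in $L^\infty$, with constants depending only on $\rho$. In that case $N_w$ and
$N_w^*$ are equivalent, they control the supremum norm, and $N_0(v)<\infty$ implies
\eqref{gevrey}.

\begin{lemma}\label{norms}
For $w\ge0$,
\begin{gather}
N_w(fv)\le N_w^*(f)N_w(v),\qquad N_w^*(ff')\le N_w^*(f)N_w^*(f'),\label{product}\\
N_w(\partial_iv)\le\frac3r\,N_{w+s}(v),\label{derivative}\\
\sum_\al\frac{\wt\al^w}{|\al|!^{\,s}}\,\sup_t r(t)^{|\al|}
\big\|[\partial^\al,f]\partial_iv\big\|_t\le\frac3r\,N_w^*(f)N_{w+1}(v).\label{commutator}
\end{gather}
Inequality \eqref{commutator} remains true if the sum on the left and the sum defining
$N_{w+1}(v)$ are both restricted to $|\al|\le n$.
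\end{lemma}

\begin{proof}
Let $\al=\be+\ga$ and $b=\binom{|\al|}{|\be|}$. Since $\binom\al\be\le b$ and
$\wt\al\le\wt\be\wt\ga$,
\[
\binom\al\be\frac{\wt\al^w}{|\al|!^{\,s}}\le
b^{1-s}\,\frac{\wt\be^w}{|\be|!^{\,s}}\,\frac{\wt\ga^w}{|\ga|!^{\,s}}.
\]
As $b^{1-s}\le1$, Leibniz's rule gives \eqref{product}. Inequality \eqref{derivative} follows
from $(|\al|+1)!=\wt\al\,|\al|!$ and $r(t)\ge r/3$. In the commutator only terms with
$\be\ne0$ occur, and for these $b\ge\wt\ga$. The left side of \eqref{commutator} is thus at
most $N_w^*(f)N_{w+1-s}(\partial_iv)$, and \eqref{derivative} applies. The last assertion
holds because $|\ga|+1\le|\al|$ in each term.
\end{proof}

\subsection{The linear estimate}

\begin{definition}\label{determinacy}
Let $g$ be a smooth metric on $\Om$. We call $\Om$ a \emph{domain of determinacy} if every
timelike curve that is past-inextendible in $\Om$ ends on $\Om_0$.
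\end{definition}

\begin{definition}\label{causalop}
A matrix operator $L=\partial_t+A^i\partial_i$ is \emph{causal} for $g$ if there is a smooth,
symmetric, positive definite matrix $S$ such that the matrices $SA^i$ are symmetric and the
vector
\[
J=\langle Sv,v\rangle\,\partial_t+\langle SA^iv,v\rangle\,\partial_i
\]
is causal for every $v\ne0$. We call $S$ the symmetrizer.
\end{definition}

By \eqref{derivative}, a derivative costs $s$ units of the weight $w$. The next lemma shows
that solving a causal equation gains one unit.

\begin{lemma}\label{linear}
Let $L$ be causal on a domain of determinacy $\Om$. There is a constant $C_0$, depending only
on bounds for $S$, $S^{-1}$, $\partial_{t,x}S$, and $\partial^\al A^i$ with $|\al|\le2$, such
that the following holds. Let $v$ be smooth on $\Om$, with bounded spatial derivatives of
each order, and let $v=0$ on $\Om_0$. If $12C_0\cT\sum_iN_w^*(A^i)\le r$, then
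\[
N_{w+1}(v)\le4C_0\cT\,N_w(Lv).
\]
\end{lemma}

\begin{proof}
The vector field $J$ formed from $v$ has coordinate divergence
\[
\partial_\mu J^\mu=2\langle Sv,Lv\rangle
+\big\langle\big(\partial_tS+\partial_i(SA^i)\big)v,v\big\rangle .
\]
For $\theta>0$ the field $J+\theta\partial_t$ has the same divergence and is timelike. Its
integral curves through $\Om_t$ therefore run back to $\Om_0$ inside $\Om$. Integrate the
divergence over the union of these curves by Liouville's formula, which requires no
regularity of $\partial\Om$. Letting $\theta\to0$, we get
\[
\int_{\Om_t}\langle Sv,v\rangle\,dx\le\int_0^t\!\int_{\Om_\tau}|\partial_\mu J^\mu|\,dx\,d\tau .
\]
Applying this to the spatial derivatives of $v$ of order at most two yields
\[
\|v\|_t^2\le C\int_0^t\big(\|v\|_\tau\|Lv\|_\tau+\|v\|_\tau^2\big)\,d\tau.
\]
By Gronwall's inequality, $\|v\|_t\le C_0\int_0^t\|Lv\|_\tau\,d\tau$.

We use this last estimate for each $\partial^\al v$. Since
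$\int_0^te^{-|\al|(t-\tau)/\cT}d\tau\le2\cT/\wt\al$, it gives
\[
\wt\al\,\sup_tr(t)^{|\al|}\|\partial^\al v\|_t\le
2C_0\cT\,\sup_tr(t)^{|\al|}\big\|\partial^\al Lv-[\partial^\al,A^i]\partial_iv\big\|_t .
\]
Multiply by $\wt\al^w/|\al|!^{\,s}$ and sum over $|\al|\le n$. By \eqref{commutator} and the
condition on $\cT$, the commutators contribute at most half of the left side, which is
finite. Absorb them, and let $n\to\infty$.
\end{proof}

We also need Friedrichs' existence theorem \cite{Friedrichs}. Suppose that $S$ and $SA^i$ are
smooth and symmetric on $[0,\cT]\times\RR^3$ and constant outside a compact set, and that $S$
is positive definite. Then the problem $Lv=f$, $v(0,\cdot)=v_0$ has a smooth solution for all
smooth, compactly supported $f$ and $v_0$. If the coefficients are given only near
$\overline\Om$, we obtain a solution near $\overline\Om$ by taking a cutoff function $\zeta$
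and replacing $S$, $SA^i$, $f$, $v_0$ with $\zeta S+(1-\zeta)I$, $\zeta SA^i$, $\zeta f$,
$\zeta v_0$.

\subsection{The Cauchy problem}

Consider a system for $X=(U,V)$ of the form
\begin{gather}
L_1(U)U=F_1(X),\qquad L_2(U)V=F_2(P,X,\partial_xU),\qquad
L_k(U)=\partial_t+A_k^i(U)\partial_i,
\label{system}
\end{gather}
where $P=P(x)$ is a given $\Gs$ function and $U$ takes values in a convex open set $\cO$. We
assume that $L_1(U)$ and $L_2(U)$ are causal for a metric $g(U)$, with symmetrizers $S_k(U)$.
We also assume that $g,S_k,A_k^i,F_k$ are analytic for $U\in\cO$ and all real values of the
other arguments. Data and solutions of class $\Gs$ are understood to have $U$ in a compact
subset of $\cO$.

\begin{theorem}\label{cauchy}
(a) \emph{(Existence)} Let $X_0=(U_0,V_0)$ and $P$ be of class $\Gs$ on the ball
$|x-x_0|<3\rho$. Then there are $c>0$ and $0<\cT\le\rho/c$ such that \eqref{system} has a
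$\Gs$ solution with data $X_0$ on the truncated cone
\[
\Om=\{0\le t\le\cT,\ |x-x_0|<2\rho-ct\},
\]
and $\Om$ is a domain of determinacy for $g(U)$. For a given system, $c$, $\cT$, and the
bounds on the solution depend only on $\rho$, the Gevrey constants of $X_0$ and $P$, and a
compact subset of $\cO$ containing the range of $U_0$.

(b) \emph{(Uniqueness and causality)} Let $X$ and $X'$ be $\Gs$ solutions of \eqref{system}
on a domain of determinacy $\Om$ for $g(U)$. If they agree on $\Om_0$, then they agree on
$\Om$.
\end{theorem}

\begin{proof}
Put $\tn X_w=N_{w+2}(U)+N_{w+1}(V)$. Given an input $\widehat X=(\widehat U,\widehat V)$,
consider the linear equations
\begin{gather}
L_1(\widehat U)U=F_1(\widehat X),\qquad
L_2(\widehat U)V=F_2(P,\widehat X,\partial_x\widehat U).
\label{iteration}
\end{gather}

\emph{Step 1: differences.} Let $X,X'$ solve \eqref{iteration} with inputs
$\widehat X,\widehat X'$ and the same data, on a domain of determinacy for $g(\widehat U)$.
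Denote differences by $\Delta$. The fundamental theorem of calculus gives
\[
L_1(\widehat U)\Delta U=c_1\,\Delta\widehat X,\qquad
L_2(\widehat U)\Delta V=c_2\,(\Delta\widehat X,\partial_x\Delta\widehat U).
\]
The matrix $c_1$ consists of first derivatives of $F_1$ and of $A_1^i$, averaged over the
segment joining the two inputs, with those of $A_1^i$ multiplied by $\partial_iU'$. The
matrix $c_2$ is formed in the same way from $F_2$, $A_2^i$, and $\partial_iV'$.

Apply Lemma \ref{linear} to the first equation with $w=1$ and to the second with $w=0$.
Because $s\le2$, inequality \eqref{derivative} gives
$N_0(\partial_i\Delta\widehat U)\le\frac3rN_2(\Delta\widehat U)$. Hence, for small $\cT$,
\begin{gather}
\tn{\Delta X}_0\le C\cT\,\tn{\Delta\widehat X}_0\le\tfrac12\tn{\Delta\widehat X}_0 .
\label{contraction}
\end{gather}
How small $\cT$ must be depends only on $r$, $C_0$, and bounds for $N_1^*(A_k^i(\widehat U))$,
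$N_1^*(c_1)$, and $N_0^*(c_2)$.

\emph{Step 2: proof of (b).} Here $\widehat X=X$ and $\widehat X'=X'$. All the functions in
Step 1 are in $\Gs$, and $\partial_tU$ is bounded by virtue of \eqref{system}. So for small
$r$ all the norms in Step 1, and $C_0$, are bounded independently of the time interval
considered. By \eqref{contraction}, $X=X'$ on a time interval of fixed length. Finitely many
repetitions cover $\Om$.

\emph{Step 3: the nonlinear terms.} We turn to (a), and regard $X_0$ as a function that is
independent of $t$. Let $\cK\subset\cO$ be a compact neighborhood of the closure of the range
of $U_0$. Let $c$ exceed the coordinate speed of light of $g(U)$ for all $U\in\cK$, and let
$\cT\le\rho/c$. Then $\Om$ is a domain of determinacy whenever $U$ takes values in $\cK$. Its
slices are balls with radii in $[\rho,2\rho]$, so $N_w$ and $N_w^*$ are equivalent. The
constants $R,r,\delta,C$ below do not depend on $\cT$.

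Let $\Phi$ be one of the functions $A_k^i$, $F_k$, or one of their first derivatives. Let
$Y_0(x)$ be its list of arguments, evaluated on the data. For some $R>0$, the functions
$x\mapsto\Phi(Y_0(x)+z)$ are holomorphic in $z$ and uniformly in $\Gs$, for complex $z$ with
all $|z_j|\le R$. Fix $r$ so small that their $N_2^*$ norms are uniformly bounded and that
$N_4(X_0)<\infty$. By Cauchy's formula,
\[
\Phi(Y_0+z)=\sum_\ga\Phi_\ga(x)z^\ga,\qquad N_2^*(\Phi_\ga)\le CR^{-|\ga|}.
\]
Now let $z$ be a function on $\Om$, and let $w\le2$. If $|z_j|\le R/2$ and
$N_w^*(z_j)\le R/2$ for all $j$, then \eqref{product} gives
$N_w^*(\Phi(Y_0+z))\le C\sum_\ga2^{-|\ga|}<\infty$.

Let $\cB$ be the convex set of all $X$, smooth near $\overline\Om$, with
$\tn{X-X_0}_1\le\delta$. Since $s\le2$, such an $X$ has $N_1(\partial_i(U-U_0))\le3\delta/r$.
So we can fix $\delta>0$ such that every $X\in\cB$ has $U\in\cK$ on $\overline\Om$ and
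satisfies
\begin{gather}
N_2^*(A_k^i(U))+N_2^*(F_1(X))+N_1^*(F_2(P,X,\partial_xU))\le C,
\label{nonlinear}
\end{gather}
with the same bounds for the first derivatives of $A_k^i$, $F_1$, $F_2$ with respect to their
arguments.

\emph{Step 4: iteration.} Suppose that $X_0,\dots,X_n\in\cB$ have been defined. By
Friedrichs' theorem there is an $X_{n+1}$, smooth near $\overline\Om$, which solves
\eqref{iteration} with input $X_n$ and data $X_0$. The spatial derivatives of $U_n$ of order
at most two are bounded independently of $n$ and $\cT$. So is $\partial_tU_n$, by the
equation that defines $U_n$. The constant $C_0$ for $L_k(U_n)$ is therefore uniform. Apply
Lemma \ref{linear} to $U_{n+1}-U_0$ with $w=2$, and to $V_{n+1}-V_0$ with $w=1$. With $F_k$
and $A_k^i$ evaluated on $X_n$, \eqref{nonlinear} gives
\[
\tn{X_{n+1}-X_0}_1\le4C_0\cT\big(N_2(F_1-A_1^i\partial_iU_0)+N_1(F_2-A_2^i\partial_iV_0)\big)
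\le C\cT .
\]
Hence $X_{n+1}\in\cB$ if $\cT$ is small, independently of $n$.

By \eqref{derivative}, $N_1(\partial_xU_n)$ and $N_0(\partial_xV_n)$ are uniformly bounded.
Together with Step 3, this bounds $N_1^*(c_1)$ and $N_0^*(c_2)$ for consecutive iterates. After
a last reduction of $\cT$, \eqref{contraction} shows that $(X_n)$ is a Cauchy sequence for
$\tn\cdot_0$. All spatial derivatives of $X_n$ then converge uniformly on $\Om$, and by
\eqref{iteration} so do their first time derivatives. The limit $X$ solves \eqref{system} with
data $X_0$, and the equations show that it is smooth. It belongs to $\Gs$ because
$\tn{X-X_0}_1\le\delta$.
\end{proof}

\end{document}
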